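# Test modules, transcendental residue field extensions and complete intersection dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a local ring which is not a complete intersection has a module of maximal curvature that is Tor-independent of all modules of finite complete intersection dimension at once. This strengthens Tavanfar's theorem on test modules. We also settle the question of Celikbas and Sather-Wagstaff on which his proof rests. Test complexes ascend along all weakly regular homomorphisms with residue field extension $k\subseteq l$ if and only if $l$ is algebraic over $k$ or $k$ has infinite transcendence degree. In every other case, ascent fails over a ring of length nine.

## 1. Introduction

The complete intersection dimension of Avramov, Gasharov and Peeva [AGP] singles out modules that behave like modules over a complete intersection. Its finiteness for the residue field forces the ring itself to be a complete intersection. The residue field is the basic example of a *test module*: a finitely generated module $T$ such that every finitely generated $N$ with $\operatorname{Tor}_i^R(T,N)=0$ for $i\gg0$ has finite projective dimension. Celikbas, Dao and Takahashi asked whether any test module can take its place.

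**Question 1.1** ([CDT, Question 3.5]). Is a local ring with a test module of finite complete intersection dimension a complete intersection?

Majadas [Ma] proved this for a stronger notion of test module and for upper complete intersection dimension. Tavanfar [Ta] proved it in general, by partially answering a second question.

**Question 1.2** ([CS, Question 3.7]). Does base change along a flat local homomorphism with regular closed fiber preserve test complexes?

Celikbas and Sather-Wagstaff [CS] treated weakly unramified maps with finite residue field extension. Sather-Wagstaff [SW] treated all algebraic residue field extensions, and left open even the case of one transcendental element. Tavanfar proved ascent when the residue field is uncountable, and when the test complex has finite complete intersection dimension. We improve both of Tavanfar's theorems.

Suppose $R$ is not a complete intersection. The theorem in [Ta] gives, for each $T$ of finite complete intersection dimension, some module of infinite projective dimension that $T$ fails to detect. We show that **one module $U$ serves for all $T$, and its Betti numbers grow at the same exponential rate as those of the residue field** (Theorem 4.2.1). Thus it is enough for the modules of finite complete intersection dimension to test jointly, and to test only for subexponential growth (Corollary 4.2.2). The proof uses no ascent theorem.

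We answer Question 1.2 for every residue field extension (Theorem 4.1.1). **The answer is negative in general**, for instance over $\mathbb F_p$, $\mathbb Q$ and their algebraic closures. The uncountability assumption of [Ta] can be weakened to infinite transcendence degree over the prime field, and to no weaker condition on the residue field.

Section 2 combines the operators of Gulliksen and Eisenbud [Gu, Ei] with Koszul objects, as used in [AI]. Its closest antecedents are the finite generation results of [AGP, Section 5] and the use of the conormal module in [Iy].

Section 3 constructs a test module that, in effect, evaluates polynomials at an eigenvalue attached to the module being tested. The idea of encoding a computation in the kernel of an operator comes from the work of Austin and Grabowski on group rings [Au, Gr]. The relations we use are Leavitt's [Le], whose connection with radical square zero algebras appears in [Sm]. Vanishing of Tor governed by the arithmetic of a parameter occurs in [JS].

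## 2. Cohomology operators

### 2.1. Preliminaries

Local rings are commutative and Noetherian, and $K_R$ denotes the residue field of $R$. We write $\operatorname{mod}(R)$ for the finitely generated modules and $\mathcal D^f_b(R)$ for the derived category of homologically finite complexes. The notation $\operatorname{Tor}_{\gg}=0$ means vanishing in all large degrees. *Test complexes* are defined like test modules, with $T$ and $N$ in $\mathcal D^f_b(R)$. A local homomorphism is *weakly regular* if it is flat with regular closed fiber.

A complex $T\in\mathcal D^f_b(R)$ has $\operatorname{CI-dim}_RT<\infty$ if there are local homomorphisms $R\to R'\leftarrow Q$ with $\operatorname{pd}_Q(T\otimes_RR')<\infty$, where the first is flat and the second is surjective with kernel generated by a regular sequence. One may complete $R'$ and $Q$. In particular, the property passes to $\widehat R$. It also passes to high syzygy modules of $T$.

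For $X\in\mathcal D^f_b(R)$, put $\beta^R_n(X)=\dim_{K_R}\operatorname{Tor}^R_n(K_R,X)$ and $\operatorname{curv}_RX=\limsup_n\beta_n^R(X)^{1/n}$.

**Fact 2.1.1** ([Av, 4.2.4 and 8.2.2]). Every $N\in\operatorname{mod}(R)$ has $\operatorname{curv}_RN\le\operatorname{curv}_RK_R$. The ring $R$ is a complete intersection if and only if $\operatorname{curv}_RK_R\le1$.

**Fact 2.1.2** ([AB, Theorem 4.9], [AGP, Theorem 1.4]). Let $T,N\in\operatorname{mod}(R)$ with $\operatorname{CI-dim}_RT<\infty$. If $\operatorname{Tor}^R_\gg(T,N)=0$, then $\operatorname{Tor}_i^R(T,N)=0$ for all $i>\operatorname{depth}R$.

**Definition and Remark 2.1.3.** Let $R=P/I$ and $\theta\in\operatorname{Hom}_R(I/I^2,R)$. Let $F$ be a bounded below complex of finite free $R$-modules. Lift it to a graded free $P$-module $\tilde F$ with an endomorphism $\tilde\partial$ of degree $-1$. Then $\tilde\partial^2$ induces a chain map
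$$F\to I\tilde F/I^2\tilde F=I/I^2\otimes_RF.$$
Composing with $\theta\otimes1$ gives $\chi_\theta:F\to F[2]$.

Let $f:F\to G$ be a chain map of degree $n$ between such complexes, with a lift $\tilde f$. The map $h=\tilde\partial\tilde f-(-1)^n\tilde f\tilde\partial$ has image in $I\tilde G$, and
$$\tilde\partial^2\tilde f-\tilde f\tilde\partial^2=\tilde\partial h+(-1)^nh\tilde\partial .$$
Hence $\chi_\theta f$ and $f\chi_\theta$ are homotopic. It follows that the $\chi_\theta$ are natural on $\mathcal D^f_b(R)$, commute with one another, and act on $\operatorname{Ext}_R^*(X,Y)$ in the same way through either argument.

**Fact 2.1.4** ([Gu]; see [AS] for this description of the operators). Let $R'=Q/J$, where $J$ is generated by a regular sequence of length $c$. Let $\zeta_1,\dots,\zeta_c$ be the operators attached to the coordinate maps of $J/J^2\cong R'^c$. If $M,N\in\operatorname{mod}(R')$ and $\operatorname{pd}_QM<\infty$, then $\operatorname{Ext}^*_{R'}(M,N)$ is finitely generated over $R'[\zeta_1,\dots,\zeta_c]$.

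### 2.2. One ring of operators for all quasi-deformations

In this subsection $R$ is complete. Write $R=P/I$, where $P$ is a power series ring over a field if $\operatorname{char}K_R=0$, and over a $p$-ring if $\operatorname{char}K_R=p>0$. We make the latter choice even when $R$ contains a field.

The ring $P$ is formally smooth over $\mathbb Z$ for the topology of its maximal ideal. Therefore local homomorphisms from $P$ lift along surjections of complete local rings [St, Tags 07NJ, 07NL].

Fix generators $\theta_1,\dots,\theta_s$ of $\operatorname{Hom}_R(I/I^2,R)$. The polynomial ring $\mathcal S=R[\chi_1,\dots,\chi_s]$ acts on Ext modules, with $\chi_j$ acting as $\chi_{\theta_j}$.

**Lemma 2.2.1.** *If $T\in\operatorname{mod}(R)$ and $\operatorname{CI-dim}_RT<\infty$, then $\operatorname{Ext}^*_R(T,K_R)$ is finitely generated over $\mathcal S$.*

*Proof.* Choose $R\to R'\leftarrow Q$ as in the definition, with $Q$ complete and $R'=Q/J$. Lift $P\to R\to R'$ to $P\to Q$. The lift sends $I$ into $J$, so it induces a map $I/I^2\to J/J^2\cong R'^c$, with components $\lambda_1,\dots,\lambda_c$. Flatness gives
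$$\operatorname{Hom}_R(I/I^2,R')=\operatorname{Hom}_R(I/I^2,R)\otimes_RR'.$$
Thus $\lambda_i=\sum_j\theta_j\otimes r_{ij}$ for some $r_{ij}\in R'$.

Let $F$ be a minimal free resolution of $T$. Computing $\zeta_i$ on $F\otimes_RR'$ with the lift $\tilde F\otimes_PQ$ gives $\zeta_i=\sum_j\chi_j\otimes r_{ij}$. By Fact 2.1.4, the module
$$\operatorname{Ext}^*_R(T,K_R)\otimes_RR'\cong\operatorname{Ext}^*_{R'}(T\otimes_RR',K_R\otimes_RR')$$
is therefore finitely generated over $\mathcal S\otimes_RR'$. Finite generation descends by faithful flatness. ∎

**Proposition 2.2.2.** *There is a complex $Y\in\mathcal D^f_b(R)$ with homology of finite length such that:*

1. *$\operatorname{Tor}^R_\gg(T,Y)=0$ for every $T\in\mathcal D^f_b(R)$ with $\operatorname{CI-dim}_RT<\infty$;*
2. *$\operatorname{curv}_VK_V\le\max\{1,\operatorname{curv}_VY\}$ for every surjection $V\to R$ of local rings.*

*Proof.* Put $X_0=K_R$, and let $X_j$ be the cone of $\chi_j:X_{j-1}[-2]\to X_{j-1}$. Let $Y_j$ be the Matlis dual of $X_j$, and put $Y=Y_s$.

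(1) Passing to a syzygy, we may assume that $T$ is a module. Put $E_j=\operatorname{Ext}^*_R(T,X_j)$. Up to shifts, there are exact sequences of graded $\mathcal S$-modules
$$0\to E_{j-1}/\chi_jE_{j-1}\to E_j\to(0:_{E_{j-1}}\chi_j)\to0 .$$
By Lemma 2.2.1 and induction, $E_j$ is finitely generated and is killed by a power of $(\chi_1,\dots,\chi_j)$. Hence $E_s$ vanishes in large degrees. Its component of degree $n$ is the Matlis dual of $\operatorname{Tor}_n^R(T,Y)$.

(2) The triangles $Y_j\to Y_{j-1}\to Y_{j-1}[2]\to$, viewed over $V$, give
$$\beta^V_n(Y_{j-1})\le\beta^V_n(Y_j)+\beta^V_{n-2}(Y_{j-1}).$$
So $\beta^V_n(Y_{j-1})\le\sum_{i\ge0}\beta^V_{n-2i}(Y_j)$, and $\operatorname{curv}_VY_{j-1}\le\max\{1,\operatorname{curv}_VY_j\}$. Since $Y_0=K_V$, the assertion follows. ∎

## 3. Test modules and extensions of the residue field

The transcendence degree of a field is taken over its prime field. In Subsections 3.1–3.3, $k$ is a field of finite transcendence degree and
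$$R=k[a_0,a_1,b_0,b_1]\big/\big((a_0,a_1)^2+(b_0,b_1)^2\big).$$

### 3.1. Preliminaries

For a field extension $l$ of $k$, put $R_l=l\otimes_kR$. For $N\in\operatorname{mod}(R_l)$, put $H=H(N)=\operatorname{Ext}^*_{R_l}(N,l)$. This is a graded left module over $\operatorname{Ext}^*_R(k,k)$.

Let $x_0,x_1,y_0,y_1\in\operatorname{Ext}^1_R(k,k)$ be the basis dual to $a_0,a_1,b_0,b_1$. The ring $R$ is the tensor product of its subrings generated by the $a_i$ and by the $b_i$. The Künneth formula therefore gives $x_iy_j=-y_jx_i$.

For a set $\Delta$, we write $\Delta^*$ for the set of words in $\Delta$, including the empty word.

**Fact 3.1.1.** *Let $t\in l^\times$ and $N_t=R_l/(a_0-tb_0,\,a_1-tb_1)$. Then $H^n(N_t)$ has a basis $\{e_s:s\in\{0,1\}^n\}$ with*
$$x_ie_s=\pm e_{is},\qquad y_ie_s=\pm t\,e_{si}.$$
*Moreover, $\operatorname{Ext}^n_{R_l}(N_t,R_l)\ne0$ for all $n\ge1$.*

*Proof.* Regard $R_l$ as the enveloping algebra of $l[a_0,a_1]/(a_0,a_1)^2$. Take the normalized bar resolution of this algebra and twist it by the automorphism $b_i\mapsto tb_i$. This gives a minimal free resolution $F$ of $N_t$, with basis $\{\varepsilon_s\}$ and differential
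$$\partial\varepsilon_{i_1\cdots i_n}=a_{i_1}\varepsilon_{i_2\cdots i_n}+(-1)^nt\,b_{i_n}\varepsilon_{i_1\cdots i_{n-1}}.$$
Up to sign, $\operatorname{Ext}^1_R(k,k)$ acts on $\operatorname{Hom}(F,l)$ through the transpose of the linear part of $\partial$. So the dual basis satisfies the stated formulas.

In $\operatorname{Hom}(F_n,R_l)$, the vectors with quadratic entries are cycles, and they form a space of dimension $4\cdot2^n$. The boundaries among them come from vectors with linear entries in $\operatorname{Hom}(F_{n-1},R_l)$, which form a space of dimension only $4\cdot2^{n-1}$. ∎

**Fact 3.1.2.** *There are an integer $r$, a finite set $\Gamma$, $r\times r$ matrices $M_\gamma^0,M_\gamma^1$ for $\gamma\in\Gamma$, a row $u$ and a nonzero column $v$, all with entries in $k$, with the following property. Put $M_\gamma(Z)=M^0_\gamma+ZM^1_\gamma$ and*
$$f_z(Z)=1-uM_{\gamma_n}(Z)\cdots M_{\gamma_1}(Z)v\qquad\text{for } z=\gamma_1\cdots\gamma_n\in\Gamma^*.$$
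*Then $f_z(0)\ne0$ for all $z$, and every nonzero $\alpha\in\bar k$ is a root of some $f_z$.*

*Proof.* Let $\tau_1,\dots,\tau_d$ be a transcendence basis of $k$, and put $\tau_{d+1}=Z$. Let $O$ be the image of $\mathbb Z$ in $k$. For $1\le i\le d+1$, put
$$O_i=O[\tau_1^{\pm1},\dots,\tau_{i-1}^{\pm1},\tau_i].$$
Consider the following operations on columns $(1,c_0,c_1,\dots,c_{d+1})$, each changing one coordinate:
$$c_i\mapsto c_i\pm\tau_i,\qquad c_i\mapsto\tau_ic_i,\qquad c_i\mapsto\tau_j^{\pm1}c_i\quad(1\le j<i),$$
where $1\le i\le d+1$. In characteristic zero, include also $c_0\mapsto c_0+1$. Let the $M_\gamma(Z)$ be the matrices of these operations. Take $v=(1,0,\dots,0)$ and $u=-(0,1,\dots,1)$.

Starting from $v$, the operations produce exactly the columns with $c_i\in\tau_iO_i$ for $i\ge1$ and with $c_0$ a nonnegative integer (zero in positive characteristic). Indeed, they preserve these conditions. Conversely, conjugating the first operation by the third adds $\pm\tau_i$ times any Laurent monomial in $\tau_1,\dots,\tau_{i-1}$, and Horner's rule then produces all of $\tau_iO_i$.

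The $f_z$ are thus exactly the corresponding sums $1+c_0+\dots+c_{d+1}$. As a polynomial in $\tau_i$, the sum $1+c_0+\dots+c_i$ has constant term $1+c_0+\dots+c_{i-1}$. Since $1+c_0\ne0$, induction gives $f_z(0)\ne0$.

Now let $\alpha\ne0$ be a root of a nonzero $f\in O[\tau_1,\dots,\tau_d,Z]$. Order monomials by the exponent of $Z$, then by that of $\tau_d$, and so on. Divide $f$ by its least monomial. Multiply by a unit of $O$ so that the coefficient of the monomial $1$ is positive in characteristic zero, and equals $1$ otherwise. In every other monomial the last nonzero exponent is positive, so that monomial lies in some $\tau_iO_i$. The result is some $f_z$, and it still vanishes at $\alpha$. ∎

**Remark 3.1.3.** Let $\mathcal G$ be the abelian category of graded $l$-vector spaces modulo those that vanish in large degrees. A morphism in $\mathcal G$ is represented by a linear map defined in all large degrees. It is invertible exactly when that map is bijective in all large degrees.

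Each $N\in\operatorname{mod}(R_l)$ gives a $k$-linear homological functor
$$h_N:\mathcal D_b^f(R)\to\mathcal G,\qquad h_N(X)=\operatorname{Ext}^*_{R_l}(N,l\otimes_kX).$$
If $h_N(W)=0$, then $h_N$ induces a homological functor on the Verdier quotient by the thick subcategory generated by $W$. This quotient has the same objects as $\mathcal D^f_b(R)$. For a morphism $f$ of the quotient, $h_N(\operatorname{cone}f)=0$ if and only if $h_N(f)$ is invertible. The same holds for iterated quotients.

### 3.2. Construction of the test module

Fix the data of Fact 3.1.2 and an even integer $g$ with $2^{g-1}>|\Gamma|+r$. We call the elements of $\mathbb A=\{0,1\}^g$ *letters*, and identify a word in these letters with the concatenated binary string.

Identify $\Gamma$ with a set of letters ending in $0$. Choose further distinct letters $p_1,\dots,p_r,\sharp$, also ending in $0$. Put $\Pi=\{p_1,\dots,p_r\}$, and let $\flat$ be the letter $11\cdots1$.

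For a binary string $\omega=i_1\cdots i_n$, put
$$x_\omega=x_{i_1}\cdots x_{i_n},\qquad y_\omega=y_{i_n}\cdots y_{i_1}.$$
Since $g$ is even, $x_\sigma y_\tau=y_\tau x_\sigma$ for all letters $\sigma,\tau$. We define three objects of $\mathcal D^f_b(R)$.

**Step 1.** Let $W_1$ be the direct sum of the cones of the two morphisms
$$(x_\sigma)_{\sigma},\ (y_\sigma)_{\sigma}:\ \bigoplus_{\sigma\in\mathbb A}k[-g]\to k.$$
They become invertible in $\mathcal D_1=\mathcal D^f_b(R)/\operatorname{thick}(W_1)$. Denote the components of their inverses by $x_\sigma^*$ and $y_\sigma^*$. Thus
$$x_\sigma^*x_\tau=y_\sigma^*y_\tau=\delta_{\sigma\tau},\qquad\sum_\sigma x_\sigma x_\sigma^*=\sum_\sigma y_\sigma y_\sigma^*=1 .$$

**Step 2.** For $\Delta=\Gamma$ and for $\Delta=\Gamma\cup\Pi$, define endomorphisms of $k$ in $\mathcal D_1$ by
$$C_\Delta=\sum_{\sigma\in\Delta}y_\sigma x_\sigma^*,\qquad D_\Delta=\sum_{\sigma\in\Delta}x_\sigma y_\sigma^*.$$
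Let $W_2$ be the direct sum of the cones of the four morphisms $1-C_\Delta$ and $1-D_\Delta$. These morphisms become invertible in $\mathcal D_2=\mathcal D_1/\operatorname{thick}(W_2)$.

**Step 3.** For a word $q$ and a two-letter word $q'=\sigma\tau$, put $x_{q'}^*=x^*_\tau x^*_\sigma$. In $\mathcal D_2$, define
$$\langle q\,|\,q'\rangle_\Delta=y_\flat^*\,(1-D_\Delta)^{-1}\,x_q\,x_{q'}^*\,(1-C_\Delta)^{-1}\,y_\flat .$$
Then define endomorphisms of $k$ of degree zero by
$$A^\nu=\sum_{\gamma,i,j}(M^\nu_\gamma)_{ji}\,\langle\gamma p_j\,|\,p_i\gamma\rangle_\Gamma\quad(\nu=0,1),\qquad B=\sum_{i,j}v_ju_i\,x_{p_j}\langle\sharp\,|\,p_i\sharp\rangle_\Gamma,$$
$$E=\sum_{\sigma\in\mathbb A}y_\sigma\langle\sharp\,|\,\sharp\sigma\rangle_{\Gamma\cup\Pi},\qquad \Psi=1-A^0-B-A^1E .$$
Let $W_3$ be a cone of $\Psi$, and put $W=W_1\oplus W_2\oplus W_3\in\mathcal D^f_b(R)$.

**Definition 3.2.1.** Let $T\in\operatorname{mod}(R)$ be a syzygy of the complex $\operatorname{Hom}_k(W,k)$, taken beyond its highest nonzero homology.

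By duality, for every extension $l$ and every $N\in\operatorname{mod}(R_l)$,
$$\operatorname{Tor}^{R_l}_\gg(l\otimes_kT,N)=0\iff h_N(W)=0. \tag{3.1}$$

The next lemma says that $\langle q\,|\,q'\rangle_\Delta$ skips an initial segment from $\Delta^*$ and then replaces $q'$ by $q$.

**Lemma 3.2.2.** *Assume $h_N(W_1\oplus W_2)=0$, and let $\langle q\,|\,q'\rangle_\Delta$ be one of the operators occurring in $A^\nu$, $B$ or $E$. For $\omega\in\mathbb A^*$ and homogeneous $w\in H$, the formula*
$$\langle q\,|\,q'\rangle_\Delta\,x_\omega w=\begin{cases}x_{zq\omega'}w&\text{if }\omega=zq'\omega'\text{ with }z\in\Delta^*,\\0&\text{otherwise}\end{cases}$$
*holds in each of the following cases:*

1. *the degree of $w$ exceeds a bound depending only on $N$, and $\omega$ is not a proper prefix of a word in $\Delta^*q'$;*
2. *$N=N_t$, $w=e_s$ with $|s|<g$, and $\omega$ is sufficiently long.*

*Proof.* Starred operators and inverses are applied below only in degrees within $2g$ of $\deg x_\omega w$. So they are defined there and satisfy their relations. Write $C=C_\Delta$ and $D=D_\Delta$. Write $\omega=z\omega_1$, where $z$ is the longest prefix of $\omega$ in $\Delta^*$. Note that the first letter of $q'$ ends in $0$ and is not in $\Delta$.

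In case (2), the vector $y_zy_\flat w$ is a multiple of $e_{s\flat z}$. It therefore lies in $x_\rho H$, where $\rho$ consists of the first $g$ digits of $s\flat$. The letter $\rho$ ends in $1$, so $\rho\notin\Gamma\cup\Pi\cup\{\sharp\}$.

If $z=z_1z_2$ and $z_1$ has $j$ letters, then
$$C^jy_\flat x_\omega w=x_{z_2\omega_1}y_{z_1}y_\flat w .$$
The last of these vectors is killed by $C$. This is clear if $\omega_1$ is nonempty. Otherwise we are in case (2), and it follows from $\rho\notin\Delta$. Hence $(1-C)^{-1}y_\flat x_\omega w$ is the sum of these vectors. All but the last are killed by $x_{q'}^*$, so
$$\langle q\,|\,q'\rangle_\Delta\,x_\omega w=y_\flat^*(1-D)^{-1}\eta,\qquad\text{where }\eta=x_qx_{q'}^*x_{\omega_1}y_zy_\flat w .$$

Suppose first that $\omega_1=q'\omega'$. Then $\eta=y_zy_\flat x_{q\omega'}w$. As $\flat\notin\Delta$, summing the powers of $D$ gives
$$(1-D)^{-1}\eta=\sum_{z=z_1z_2}y_{z_1}y_\flat x_{z_2q\omega'}w .$$
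Only the term with $z_1$ empty survives $y_\flat^*$, and the formula follows.

If $\omega_1$ neither begins with $q'$ nor is a proper prefix of $q'$, then $\eta=0$.

Finally, suppose that $\omega_1$ is a proper prefix of $q'$. This happens only in case (2). Then $\eta=0$ unless $\omega_1\rho$ is a prefix of $q'$, which forces $q=\omega_1=\sharp$ and $q'=\sharp\rho$.

In that situation $\eta$ is a multiple of $e_{\sharp1^{|s|}z}$. It lies in $y_zy_{\rho'}H$, where $\rho'$ consists of the last $g$ digits of $\sharp1^{|s|}$. The letter $\rho'$ contains the final $0$ of $\sharp$, so $\rho'\ne\flat$. It equals $\sharp$ or ends in $1$, so $\rho'\notin\Delta$. Thus $(1-D)^{-1}\eta$ is a finite sum of vectors in the spaces $y_\sigma H$ with $\sigma\in\Delta\cup\{\rho'\}$. All of these are killed by $y_\flat^*$. ∎

For $c\in l^r$, write $p(c)=\sum_ic_ip_i$, and extend the notation $x_\omega$ linearly. Where the lemma applies, it gives, for $z\in\Gamma^*$ and $\gamma\in\Gamma$,
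$$A^\nu x_{z\,p(c)\,\gamma\,\omega'}w=x_{z\,\gamma\,p(M^\nu_\gamma c)\,\omega'}w,\qquad Bx_{z\,p(c)\,\sharp\,\omega'}w=(uc)\,x_{p(v)\,z\,\sharp\,\omega'}w. \tag{3.2}$$
Each of these operators vanishes on words not of its displayed shape. Thus $A^\nu$ moves the pointer $p(c)$ one step to the right, and $B$ returns it to the start when it reaches $\sharp$.

### 3.3. Residue fields of finite transcendence degree

**Proposition 3.3.1.** *If $l$ is algebraic over $k$ and $N\in\operatorname{mod}(R_l)$ has infinite projective dimension, then $h_N(W)\ne0$.*

*Proof.* Extending scalars, we may assume $l=\bar k$. Suppose $h_N(W)=0$. Then Lemma 3.2.2(1) applies, and $\Psi$ is bijective on all large degrees of $H$.

Take $m$ large. The space $H^m$ is nonzero and finite dimensional. The operator
$$\Theta=\sum_{\sigma\in\mathbb A}y_\sigma x_\sigma^*$$
is bijective on $H^m$, because it is a composite of bijections $H^m\to\bigoplus_{\mathbb A}H^{m-g}\to H^m$. So it has an eigenvector $w\in H^m$ with eigenvalue $\alpha\in\bar k^\times$.

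Write $w=\sum_\sigma x_\sigma x_\sigma^*w$ and apply Lemma 3.2.2(1) to each summand. For every $\omega\in(\Gamma\cup\Pi)^*$, this gives
$$Ex_{\omega\sharp}w=\sum_\sigma y_\sigma x_{\omega\sharp}x_\sigma^*w=x_{\omega\sharp}\Theta w=\alpha\,x_{\omega\sharp}w. \tag{3.3}$$

By Fact 3.1.2, there is a word $z=\gamma_1\cdots\gamma_n$ with $f_z(\alpha)=0$. Put $c_0=v$ and $c_j=M_{\gamma_j}(\alpha)c_{j-1}$, so that $uc_n=1$. Define
$$\xi_j=x_{\gamma_1\cdots\gamma_j\,p(c_j)\,\gamma_{j+1}\cdots\gamma_n\,\sharp}\,w\qquad(0\le j\le n).$$
The words here contain $\sharp$, so Lemma 3.2.2(1) applies to $A^\nu$ and $B$. From (3.2) and (3.3) we get
$$(A^0+A^1E+B)\,\xi_j=\begin{cases}\xi_{j+1}&\text{if }j<n,\\ \xi_0&\text{if }j=n.\end{cases}$$
Hence $\Psi$ kills $\xi=\xi_0+\dots+\xi_n$.

The vectors $x_\omega w$, for distinct words $\omega$ of the same length, are linearly independent. Since $c_0\ne0$, it follows that $\xi\ne0$. The degree of $\xi$ is at least $m$, which contradicts the bijectivity of $\Psi$. ∎

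**Proposition 3.3.2.** *If $t\in l$ is transcendental over $k$, then $h_{N_t}(W)=0$.*

*Proof.* We use the basis of Fact 3.1.1. The formulas
$$x_\sigma e_s=\pm e_{\sigma s},\qquad y_\sigma e_s=\pm t^ge_{s\sigma}$$
show that $h_{N_t}(W_1)=0$. They also show that, on $H^n$ for large $n$, the operators $C_\Delta$ and $D_\Delta$ have the form $t^{\pm g}G$ with $G$ a matrix over $k$. The polynomial $\det(1-ZG)\in k[Z]$ is nonzero, so it does not vanish at $t^{\pm g}$. Thus $h_{N_t}(W_2)=0$.

Up to sign, the basis vectors of $H^n$ are the vectors $x_\omega e_s$ with $\omega\in\mathbb A^*$ and $|s|<g$. By Lemma 3.2.2(2), for large $n$ the operators $A^0$, $A^1$, $B$ and $t^{-g}E$ have matrices over $k$. So the determinant of $\Psi$ on $H^n$ is a polynomial in $t^g$ over $k$, with constant term $\det(1-A^0-B)$. It suffices to show that $1-A^0-B$ is injective.

The operators $A^0$ and $B$ do not change $s$, so we fix $s$ and work with words. For $z\in\Gamma^*$ and $\omega'\in\mathbb A^*$, let $L_{z,\omega'}$ be the span of the words $z'p_iz''\sharp\omega'$ with $z'z''=z$. Let $L'$ be the span of all remaining words of the given length. By (3.2), this is a direct sum decomposition into subspaces stable under $A^0$ and $B$.

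On $L'$, the operator $B$ is zero. The operator $A^0$ is nilpotent there, because it moves the first letter outside $\Gamma$ to the right. Hence $1-A^0-B$ is injective on $L'$.

Now let $z=\gamma_1\cdots\gamma_m$, and suppose that $1-A^0-B$ kills
$$\sum_{j=0}^m\gamma_1\cdots\gamma_j\,p(c_j)\,\gamma_{j+1}\cdots\gamma_m\,\sharp\,\omega'\ \in L_{z,\omega'}.$$
By (3.2), we have $c_j=M^0_{\gamma_j}c_{j-1}$ for $j\ge1$, and $c_0=(uc_m)v$. Therefore $f_z(0)\,uc_m=0$. Since $f_z(0)\ne0$, we get $uc_m=0$, and so all $c_j$ vanish.

Thus $\Psi$ is bijective in large degrees, and $h_{N_t}(W_3)=0$. ∎

**Corollary 3.3.3.** *For a field extension $l$ of $k$, the module $l\otimes_kT$ is a test module over $R_l$ if and only if $l$ is algebraic over $k$. In particular, $T$ is a test module over $R$.*

*Proof.* Combine (3.1) with Propositions 3.3.1 and 3.3.2. The module $N_t$ has infinite projective dimension by Fact 3.1.1. ∎

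### 3.4. Residue fields of infinite transcendence degree

In this subsection, a DG algebra over a field $k$ is a finite dimensional, nonnegatively graded, commutative DG $k$-algebra $\Lambda$ with $\Lambda_0=k=H_0(\Lambda)$. A DG module $M\in\mathcal D^f_b(\Lambda)$ is *test* if, for every $N\in\mathcal D^f_b(\Lambda)$, boundedness of $H(M\otimes^{\mathbf L}_\Lambda N)$ implies boundedness of $H(k\otimes_\Lambda^{\mathbf L}N)$.

**Fact 3.4.1** ([SW, proof of Theorem 4.8, and Remark 4.9]). Let $R\to S$ be weakly regular, and let $T$ be a test complex over $R$. There are a DG algebra $\Lambda$ over $K_R$ and a test DG $\Lambda$-module $M$ with the following property: if $K_S\otimes_{K_R}M$ is test over $K_S\otimes_{K_R}\Lambda$, then $T\otimes_RS$ is a test complex over $S$.

Here $\Lambda$ is a model of the Koszul complex of $\widehat R$. This reduction makes no assumption on the residue field extension. In [SW], algebraicity is used only to pass from $M$ to $K_S\otimes_{K_R}M$.

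**Lemma 3.4.2.** *Let $k$ have infinite transcendence degree, and let $M$ be test over a DG algebra $\Lambda$ over $k$. Then $l\otimes_kM$ is test over $l\otimes_k\Lambda$ for every field extension $l$ of $k$.*

*Proof.* Let $N\in\mathcal D^f_b(l\otimes_k\Lambda)$ have homologically bounded derived tensor product with $l\otimes_kM$. By truncating semifree resolutions, we may assume that $M$ and $N$ are finite dimensional over $k$ and $l$, respectively.

Only finitely many structure constants are involved. So $\Lambda$ and $M$ are extended from $\Lambda^\circ$ and $M^\circ$ over a finitely generated subfield $k_0\subseteq k$. Likewise, $N$ is extended from a finite dimensional DG $(l_0\otimes_{k_0}\Lambda^\circ)$-module $N^\circ$, where $l_0\subseteq l$ is finitely generated over $k_0$.

The field $k$ has infinite transcendence degree over $k_0$. Send a transcendence basis of $l_0$ over $k_0$ to elements of $k$ that are algebraically independent over $k_0$. This extends to a $k_0$-embedding of $l_0$ into a finite extension $k'$ of $k$. Then $N'=k'\otimes_{l_0}N^\circ$ is a finite dimensional DG $\Lambda$-module.

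For $L^\circ\in\{M^\circ,k_0\}$ and $L=k\otimes_{k_0}L^\circ$, we have
$$H(L\otimes^{\mathbf L}_\Lambda N')\cong k'\otimes_{l_0}H(L^\circ\otimes^{\mathbf L}_{\Lambda^\circ}N^\circ),$$
$$H\big((l\otimes_kL)\otimes^{\mathbf L}_{l\otimes_k\Lambda}N\big)\cong l\otimes_{l_0}H(L^\circ\otimes^{\mathbf L}_{\Lambda^\circ}N^\circ).$$
So one left-hand side is bounded if and only if the other is. Taking $L=M$ shows that $H(M\otimes_\Lambda^{\mathbf L}N')$ is bounded. As $M$ is test, $H(k\otimes_\Lambda^{\mathbf L}N')$ is bounded. Taking $L=k$ finishes the proof. ∎

## 4. The two questions on test modules

### 4.1. The question of Celikbas and Sather-Wagstaff

**Theorem 4.1.1.** *For a field extension $k\subseteq l$, the following conditions are equivalent.*

1. *For every weakly regular homomorphism $R\to S$ with residue field extension $k\subseteq l$ and every test complex $T$ over $R$, the complex $T\otimes_RS$ is a test complex over $S$.*
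2. *The same holds for test modules, with $R$ and $S$ Artinian of length nine.*
3. *The field $l$ is algebraic over $k$, or $k$ has infinite transcendence degree over its prime field.*

*Proof.* (1)⇒(2). A module is a test module exactly when it is a test complex, as one sees by replacing the complex being tested by a high syzygy.

(2)⇒(3). If (3) fails, Corollary 3.3.3 gives a counterexample. The map $R\to R_l$ there is flat, its closed fiber is $l$, and both rings have length nine.

(3)⇒(1). The algebraic case is [SW, Theorem 4.8]. The other case follows from Fact 3.4.1 and Lemma 3.4.2. ∎

**Remark 4.1.2.** By Fact 3.1.1, the module $N_t$ has infinite Gorenstein dimension. So $k(t)\otimes_kT$ does not even test for finite Gorenstein dimension.

Also, $\operatorname{Tor}^R_\gg(T,N_t)=0$, while $N_t$ has infinite flat dimension over $R$. Majadas [Ma] requires a test module to detect finite flat dimension of all modules that are finite over a local $R$-algebra. His notion is therefore strictly stronger than that of [CDT].

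### 4.2. The question of Celikbas, Dao and Takahashi

**Theorem 4.2.1.** *Let $R$ be a local ring that is not a complete intersection. There is a module $U\in\operatorname{mod}(R)$ with*
$$\operatorname{curv}_RU=\operatorname{curv}_RK_R>1$$
*such that $\operatorname{Tor}_i^R(T,U)=0$ for all $i>0$ and all $T\in\operatorname{mod}(R)$ with $\operatorname{CI-dim}_RT<\infty$.*

*Proof.* Let $Y$ be the complex given by Proposition 2.2.2 for $\widehat R$. Its homology has finite length, so $Y\in\mathcal D^f_b(R)$. For every $X\in\mathcal D^f_b(R)$ we have
$$X\otimes_R^{\mathbf L}Y\simeq(X\otimes_R\widehat R)\otimes^{\mathbf L}_{\widehat R}Y .$$
Hence $\operatorname{Tor}^R_\gg(T,Y)=0$ whenever $\operatorname{CI-dim}_RT<\infty$, and $\operatorname{curv}_RK_R\le\max\{1,\operatorname{curv}_RY\}$.

Let $U'$ be a syzygy in the minimal $R$-free resolution of $Y$, taken beyond the highest nonzero homology. Let $U$ be the $(\operatorname{depth}R)$-th syzygy of $U'$. Fact 2.1.2, applied to $T$ and $U'$, gives the required vanishing. Since $\operatorname{curv}_RU=\operatorname{curv}_RY$, Fact 2.1.1 gives the assertion on curvature. ∎

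**Corollary 4.2.2.** *For a local ring $R$, the following conditions are equivalent.*

1. *$R$ is a complete intersection.*
2. *The thick subcategory of $\mathcal D^f_b(R)$ generated by the modules of finite complete intersection dimension contains a test complex.*
3. *If $N\in\operatorname{mod}(R)$ satisfies $\operatorname{Tor}^R_{>0}(T,N)=0$ for all $T\in\operatorname{mod}(R)$ with $\operatorname{CI-dim}_RT<\infty$, then $\operatorname{curv}_RN\le1$.*

*Proof.* If (1) holds, then $\operatorname{CI-dim}_RK_R<\infty$, which gives (2) and (3).

If (1) fails, the module $U$ of Theorem 4.2.1 violates (3). It also violates (2), because $\operatorname{pd}_RU=\infty$ and the complexes $X$ with $\operatorname{Tor}^R_\gg(X,U)=0$ form a thick subcategory. ∎

Tavanfar's theorem is the case of (2)⇒(1) in which the test complex is one of the generators.

Finally, combining Proposition 2.2.2 with Theorem 4.1.1 allows the flat map in the definition of complete intersection dimension to be replaced by an arbitrary local homomorphism, under a condition on residue fields.

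**Corollary 4.2.3.** *Let $R\to R'$ be a local homomorphism whose residue field extension satisfies Theorem 4.1.1(3). Let $T$ be a test complex over $R$. If $T\otimes^{\mathbf L}_RR'$ is homologically finite and has finite complete intersection dimension over $R'$, then $R$ is a complete intersection.*

*Proof.* We may complete $R'$. By [AFH, Theorem 1.1], the map factors as a weakly regular homomorphism $R\to V$ followed by a surjection $V\to R'$. By Theorem 4.1.1, $T\otimes_RV$ is a test complex over $V$.

Let $Y$ be the complex of Proposition 2.2.2 for $R'$. Then
$$(T\otimes_RV)\otimes_V^{\mathbf L}Y\simeq(T\otimes_R^{\mathbf L}R')\otimes^{\mathbf L}_{R'}Y$$
is homologically bounded, so $\operatorname{pd}_VY<\infty$. Flatness of $R\to V$, Fact 2.1.1 and Proposition 2.2.2(2) give
$$\operatorname{curv}_RK_R=\operatorname{curv}_V(K_R\otimes_RV)\le\operatorname{curv}_VK_V\le1 .$$
Hence $R$ is a complete intersection by Fact 2.1.1. ∎

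We do not know whether the condition on residue fields is needed in Corollary 4.2.3. Theorem 4.2.1 and Corollary 4.2.2 require no such condition.
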